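\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pf}{\noindent {\bf Proof: }}
\newcommand{\enpf}{\hfill $\Box$ \vspace{.2in}}

\begin{document}

\title{Convex Central Configurations Need Not Exist}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Any four positive masses form a convex central configuration in every cyclic order. We prove that this fails for five bodies, and that for each $n \geq 9$ there is an open set of positive masses with no convex planar central configuration in any order. Both results come from a complete classification, for all $n$, of the convex central configurations with two primaries and widely separated small masses. Only a discrete set of mass ratios of the primaries is excluded. Each cyclic order is realized at most once, and whether it is realized is decided by an explicit condition on two binary trees. The mass ratios for which convexity is eventually lost fill infinitely many intervals.
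\end{abstract}

\section{Introduction}

A configuration of $n$ point masses is {\em central} when gravity accelerates every body toward the center of mass at a rate proportional to its distance from that point, with the same constant for all the bodies. Planar central configurations generate the rigidly rotating solutions of the $n$-body problem. A basic question is which shapes are guaranteed to occur, whatever the masses may be. See~\cite{moeckel-notes} for an introduction to the subject.

We call a planar configuration {\em convex} if every body is a vertex of the convex hull. For four bodies the convex case is now well understood. MacMillan and Bartky~\cite{Mac} proved that a convex central configuration exists for all positive masses and every cyclic order, and Xia~\cite{Xia} found a variational proof. Corbera, Cors, and Roberts~\cite{CCR} described the set of these configurations as a graph over an explicit three-dimensional domain, and proposed to show that the mass map on this domain is injective. Tomar~\cite{Tomar} has recently proved the uniqueness they were seeking. By a theorem of Hu and Wu~\cite{HuWu}, the convex configurations are also the only ones that can give a linearly stable relative equilibrium of four bodies.

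Much less is known for five or more bodies. Convex pentagons were studied by Williams~\cite{Williams} and by Chen and Hsiao~\cite{CH2}, who derived necessary conditions on their shapes. Chen and Hsiao~\cite{CH1} also found central configurations with a body lying on an edge of the convex hull, which cannot happen in a non-collinear central configuration of four bodies. On the other hand, Xiao~\cite{Xiao} proved existence and uniqueness in every cyclic order for five bodies with a sufficiently dominant mass. In the computer-assisted enumerations of Moczurad and Zgliczy\'nski~\cite{MZ}, the number of convex pentagons was the same for all the masses considered. This leaves the question of whether the theorem of MacMillan and Bartky extends to $n$ bodies.

We show that it fails for every $n \geq 5$, and that it can fail completely. For instance, take masses
$$
m_1 = 2, \quad m_2 = 1, \quad 1 \gg m_3 \gg m_4 \gg \cdots \gg m_n > 0.
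$$
When $n = 5$, only 16 of the 24 cyclic orders are realized by a convex central configuration. When $n \geq 9$, none is. These conclusions persist under small changes of the masses.

The example is one case of a general classification, Theorem~\ref{Thm:Main}. The mass ratio of the two primaries determines an integer $D \geq 0$ and one of two types, while a cyclic order determines a pair of binary trees. For type~I, the order is realized exactly when neither tree has a vertex of depth $D+2$. For type~II, it is realized exactly when no vertex of depth $D$ has two children. The two types alternate infinitely often as the mass ratio tends to zero. Thus the total loss of convexity occurs even with an arbitrarily dominant mass, provided $n$ is large enough.

We add the small bodies one at a time. This method, and the fact that each small body creates new equilibria along the principal axes of the surrounding potential, are due to Xia~\cite{Xia-small}; see also Moeckel~\cite{moeckel-cluster}. At that level of approximation the small bodies near each triangular Lagrange point are collinear in every candidate for a convex configuration, so convexity is left undecided. The new step is to follow one third derivative of the potential through the construction. It obeys a simple recursion, and its sign tells us which way the chain of small bodies bends at every scale.

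Section~2 sets up the equations and shows that convexity forces the small bodies toward the triangular Lagrange points. Section~3 derives the recursion and proves the classification. Section~4 gives the consequences for five bodies and the examples with no convex solution. None of the proofs relies on a computer.

\section{Planar Central Configurations}

Let $q_i \in \mathbb{R}^2$ be the position of a body of mass $m_i > 0$. Write $r_{ij} = \|q_i - q_j\|$ and $s_{ij} = r_{ij}^{-3}$. Every central configuration has a unique rescaling for which the constant of proportionality equals the total mass. Its equations then read
\begin{equation}
\sum_{j \neq i} m_j (s_{ij} - 1)(q_j - q_i) \; = \; 0, \qquad i = 1, \ldots, n.
\label{eq:cc}
\end{equation}
These are the equations for a critical point of
$$
F(q) \; = \; \sum_{i<j} m_i m_j f(r_{ij}), \qquad \mbox{where} \quad f(r) \; = \; \frac{1}{r} + \frac{r^2}{2} \, .
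$$

\begin{define}
A {\em normalized} central configuration is a solution of~(\ref{eq:cc}) with $q_1$ at the origin and $q_2$ on the positive horizontal axis. It is {\em nondegenerate} if the Hessian of $F$ in the remaining $2n-3$ coordinates is nonsingular.
\end{define}

All central configurations below are normalized, so mirror images are counted separately. Cyclic orders are read counterclockwise, and there are $(n-1)!$ of them. A configuration is {\em weakly convex} if it is not collinear and no body lies in the interior of its convex hull.

\subsection{Limits with small masses}

The {\em restricted potential} of a configuration $q = (q_1, \ldots, q_k)$ is
$$
\Phi_q(z) \; = \; \sum_{j=1}^k m_j f(\|z - q_j\|).
$$
Its critical points are the equilibrium positions of an additional body of zero mass. The following compactness statement goes back to Shub~\cite{Shub} and Xia~\cite{Xia-small}. We include a proof for completeness.

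\begin{lemma}
Let $2 \leq k \leq n$. Consider a sequence of central configurations along which $m_1, \ldots, m_k$ have positive limits and the other masses tend to zero. Along a subsequence, the first $k$ bodies converge to a central configuration $q$ for the limiting masses, and each remaining body converges to a critical point of~$\Phi_q$.
\label{Lemma:Limit}
\end{lemma}

\pf
Project the bodies onto a coordinate axis, and suppose two consecutive projections are more than one unit apart. Multiply~(\ref{eq:cc}) by $m_i$ and sum over the bodies on one side of this gap. The internal terms cancel, while the projections of the other terms all have the same strict sign. This is impossible, so the sequence is bounded. Pass to a convergent subsequence and group the bodies into clusters according to their limits.

Suppose a cluster $C$ contains a body $p \leq k$ and at least one other body. Take the inner product of~(\ref{eq:cc}) with $m_i(q_i - q_p)$ and sum over $i \in C$. The terms of~(\ref{eq:cc}) with $j \notin C$ are bounded, so for some constant $K$,
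$$
\sum_{i<j \in C} m_i m_j \Bigl( \frac{1}{r_{ij}} - r_{ij}^2 \Bigr) \; \leq \; K \sum_{i \in C \setminus \{p\}} m_i r_{ip} \, .
$$
Eventually every term on the left is positive, and the term for the pair $ip$ exceeds $K m_i r_{ip}$. This contradiction shows that each of the first $k$ bodies forms a cluster by itself. We may therefore pass to the limit in their equations.

For any other cluster, average the equations~(\ref{eq:cc}) over the cluster with weights proportional to~$m_i$. The internal terms cancel, and the limiting equation says that $\nabla \Phi_q$ vanishes at the position of the cluster.
\enpf

\subsection{Restrictions imposed by convexity}

From now on we take $m_1 = 1 - \mu$ and $m_2 = \mu$, where $0 < \mu \leq 1/2$. These two bodies are the {\em primaries}, and the others are the {\em small bodies}. By themselves the primaries have one central configuration, with $r_{12} = 1$, and it is nondegenerate. Its restricted potential has exactly five critical points~\cite{Szebehely}. The point $L_1$ lies between the primaries, $L_2$ and $L_3$ lie on the same line outside them, and $L_4$ and $L_5$ complete equilateral triangles above and below that line. Fix sufficiently small closed disks $B_1, \ldots, B_5$ centered at these points.

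\begin{lemma}
If $m_3, \ldots, m_n$ are sufficiently small, then every small body of a weakly convex central configuration lies in $B_4 \cup B_5$. This remains true when $m_1$ and $m_2$ are varied slightly.
\label{Lemma:Disks}
\end{lemma}

\pf
By Lemma~\ref{Lemma:Limit}, $r_{12}$ is close to 1 and every small body lies in one of the five disks. Let $N$ be the set of bodies in $B_1 \cup B_2 \cup B_3$, and suppose it is not empty. For $i \in N$, put
$$
c_i \; = \; m_1(s_{i1} - 1) + m_2(s_{i2} - 1).
$$
This quantity is positive at $L_1$, where both distances are less than 1. At $L_2$ or $L_3$, let $r$ be the distance to the nearer primary, of mass $m$, and let $m'$ be the other primary mass. The equilibrium condition
$$
m(r^{-3} - 1)\, r \; = \; m'\bigl(1 - (r+1)^{-3}\bigr)(r+1)
$$
shows that the quantity is positive there as well. Hence $c_i \geq c > 0$ for a constant~$c$.

Let $h_j$ be the signed height of body $j$ above the line of the primaries. The vertical component of~(\ref{eq:cc}) for $i \in N$ is
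$$
c_i h_i \; = \; \sum_{j \in N \setminus \{i\}} m_j (s_{ij} - 1)(h_j - h_i) \; + \; E_i ,
$$
where $E_i$ is the corresponding sum over the bodies in $B_4 \cup B_5$. Choose $i \in N$ with $H = |h_i|$ maximal, and a sign $\delta = \pm 1$ with $\delta h_i = H$. For $j \in N$ we have $-2H \leq \delta(h_j - h_i) \leq 0$ and $s_{ij} - 1 > -1$. Therefore
\begin{equation}
0 \; \leq \; \Bigl( c - 2 \sum_{j \geq 3} m_j \Bigr) H \; \leq \; \delta E_i ,
\label{ineq:height}
\end{equation}
and the factor in parentheses is positive. If $B_4$ and $B_5$ are both empty, this gives $H = 0$, and the configuration is collinear. If both are occupied, then either body $i$ or a primary is interior to the hull. Neither case is allowed.

By symmetry, we may assume that $B_4$ contains a body $l$ and that $B_5$ is empty. If body $i$ lies in $B_1$, then $h_i \leq 0$, since otherwise it is inside the triangle $q_1 q_2 q_l$. We may take $\delta = -1$. Points of $B_1$ and $B_4$ are less than one unit apart, so $E_i > 0$, contradicting~(\ref{ineq:height}).

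If body $i$ lies in $B_2 \cup B_3$, then $h_i \geq 0$, since otherwise the nearer primary is inside the triangle formed by $q_i$, $q_l$, and the other primary. We may take $\delta = 1$. Now the distances to $B_4$ exceed 1, so $E_i < 0$. This again contradicts~(\ref{ineq:height}).
\enpf

\section{The Set of Convex Central Configurations}

Fix $\mu$ and $n$. We say that a statement holds for {\em widely separated masses} if it holds whenever $m_3$ is sufficiently small, $m_4$ is sufficiently small depending on $m_3$, and so on through~$m_n$. If finitely many statements hold in this sense, they hold simultaneously. When we say that two quantities are {\em close}, we mean that any prescribed accuracy is achieved for widely separated masses.

\subsection{Coordinates at the triangular points}

Let $e_1$ and $e_2$ be the unit vectors from the primaries to~$L_4$. For a unit vector $e$ and a small vector $X$, we have
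\begin{equation}
f(\|e + X\|) \; = \; \frac{3}{2} + \frac{3}{2}(e \cdot X)^2 + \frac{3}{2}(e \cdot X)\|X\|^2 - \frac{5}{2}(e \cdot X)^3 + O(\|X\|^4).
\label{eq:taylor}
\end{equation}
The restricted potential $\Phi$ of the primaries thus has Hessian $3(m_1 e_1 e_1^T + m_2 e_2 e_2^T)$ at~$L_4$. Define $R > 0$ and $\psi \in (0, \pi/6]$ by $R \exp(2i\psi) = m_1 + m_2 \exp(2\pi i/3)$. Then $R^2 = 1 - 3\mu(1-\mu)$, and the eigenvalues of the Hessian are
$$
a_0 \; = \; \frac{3}{2}(1 - R) \quad \mbox{and} \quad b_0 \; = \; \frac{3}{2}(1 + R).
$$
The eigenvalue $b_0$ has a unit eigenvector lying strictly between $e_1$ and $e_2$, at angles $\psi$ and $\pi/3 - \psi$ from them.

Near $L_4$ we use Cartesian coordinates $(x,y)$ whose $y$-axis points along this eigenvector, away from the primaries. Near $L_5$ we use the mirror image of these coordinates. For the rest of this section, the words horizontal, vertical, left, right, and below refer to $(x,y)$. The {\em inclination} of a line is its angle from the $x$-axis, measured toward the $y$-axis.

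Set $\rho_0 = b_0/a_0$ and $\gamma_0 = \Phi_{xxy}(L_4)$. As $\mu$ decreases from $1/2$ to $0$, the ratio $\rho_0$ increases from $3$ to $\infty$, and
\begin{equation}
\mu(1 - \mu) \; = \; \frac{4\rho_0}{3(1 + \rho_0)^2} \, .
\label{eq:murho}
\end{equation}

\begin{lemma}
The number $\gamma_0$ has the same sign as $\rho_0 - 7/2$.
\label{Lemma:Gamma}
\end{lemma}

\pf
By~(\ref{eq:taylor}), a unit vector at angle $\phi$ from the $y$-axis contributes
$$
3\cos\phi\,(1 - 5\sin^2\phi) \; = \; \frac{3}{4}(5\cos 3\phi - \cos\phi)
$$
per unit mass to $\Phi_{xxy}$. With $t = 1 - 2\mu$, this gives
$$
\gamma_0 \; = \; \frac{3}{4} \bigl[ \, 5t \cos 3\psi - m_1 \cos\psi - m_2 \cos(\pi/3 - \psi) \, \bigr].
$$
We have $4R\cos 2\psi = 1 + 3t$, $\, 4R \sin 2\psi = \sqrt{3}\,(1-t)$, and $4R^2 = 1 + 3t^2$. It follows that
$$
\cos 3\psi = \Bigl( \frac{1+3t}{2R} - 1 \Bigr) \cos\psi, \qquad
m_1 \cos\psi + m_2\cos(\pi/3 - \psi) = \Bigl( R + \frac{1-t}{2} \Bigr)\cos\psi ,
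$$
and hence
$$
\gamma_0 \; = \; \frac{3\cos\psi}{16R} \bigl[ \, 27t^2 + 10t - 1 - 2R(1 + 9t) \, \bigr].
$$
This is negative at $t = 0$. For $t > 0$ we use the identity
$$
(27t^2 + 10t - 1)^2 - 4R^2(1+9t)^2 \; = \; 2t(t+1)(243t^2 - 19).
$$
Since $27t^2 + 10t - 1 > 0$ whenever $243t^2 \geq 19$, the sign of $\gamma_0$ is that of $243t^2 - 19$. Finally, $\rho_0$ increases with $t$, and $243t^2 = 19$ corresponds to $R = 5/9$ and $\rho_0 = 7/2$.
\enpf

\subsection{Adding one small body}

Let $p$ be a critical point of a restricted potential whose Hessian at $p$ has distinct eigenvalues. Choose coordinates $(\xi, \eta)$ along the principal axes, obtained by rotating $(x,y)$ through an angle~$\theta$. In all our applications $\theta$ will be close to zero. The {\em data} of $p$ are $\theta$ and
$$
a = \Phi_{\xi\xi}(p), \qquad b = \Phi_{\eta\eta}(p), \qquad \gamma = \Phi_{\xi\xi\eta}(p).
$$
The next lemma describes what happens when a small mass is placed at~$p$. The existence statements follow Xia~\cite{Xia-small}. The three formulas are what we need to decide convexity.

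\begin{lemma}
Let $q$ be a nondegenerate central configuration of $k$ bodies. Let $p$ be a critical point of $\Phi_q$ with $a > 0$ and $b \notin \{0, a, 4a\}$. Put
$$
\kappa = \frac{\gamma}{2(b-a)}, \qquad \tau = \frac{\gamma}{2(b - 4a)}, \qquad d = \Bigl( \frac{\epsilon}{a} \Bigr)^{1/3}.
$$
For small $m_{k+1} = \epsilon > 0$ there is a unique central configuration $q^\epsilon$ near $(q,p)$, and it is nondegenerate. The potential $\Phi_{q^\epsilon}$ has two nondegenerate critical points $p_\pm$ at distance $d + O(d^2)$ from the new body, on its positive and negative $\xi$-sides. Let $\sigma_\pm$ be the inclination of the line joining the new body to~$p_\pm$. As $\epsilon \to 0$, these angles and the data of $p_\pm$ satisfy
\begin{eqnarray}
\sigma_\pm & = & \theta \mp \kappa d + O(d^2), \label{eq:chord} \\
\theta_\pm & = & \theta \mp (\kappa + \tau) d + O(d^2), \label{eq:axis} \\
(a_\pm, b_\pm, \gamma_\pm) & \longrightarrow & \Bigl( 3a, \; b - a, \; \gamma \, \frac{b - 10a}{b - 4a} \Bigr). \label{eq:data}
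\end{eqnarray}
For any other critical points of $\Phi_{q^\epsilon}$ tending to $p$, the direction from the new body approaches the $\eta$-axis.
\label{Lemma:Add}
\end{lemma}

\pf
{\bf (i) The new configuration.}
Let $F$ be the function for the first $k$ bodies, and let $z$ be the position of the new body. We must solve
$$
\nabla_q \bigl( F(q) + \epsilon\,\Phi_q(z) \bigr) = 0, \qquad \nabla_z \Phi_q(z) = 0.
$$
At $\epsilon = 0$ the Jacobian is block triangular with nonsingular diagonal blocks. The implicit function theorem gives a locally unique solution, smooth in~$\epsilon$. Its Hessian is this Jacobian with the last two rows multiplied by $\epsilon$, so it is nonsingular.

\medskip
\noindent {\bf (ii) The new critical points.}
Write $\Phi_{q^\epsilon} = W + \epsilon f(r)$, where $W$ is the restricted potential of the first $k$ bodies in their new positions and $r$ is the distance to the new body. That body is an exact critical point of~$W$. Center $(\xi,\eta)$ there, along the principal axes of~$W$. The data of $W$ at the origin differ from those of $p$ by $O(\epsilon) = O(d^3)$. This difference, and the term $\epsilon r^2/2$, are absorbed by the errors below.

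Near the origin $\|\nabla W\|$ is comparable to $r$, because $ab \neq 0$. So any nearby critical point has $r$ comparable to~$d$. Scale lengths by $d$, subtract a constant, and divide the potential by~$d^2$. On compact annuli the result is within $O(d)$, in the $C^2$ norm, of
$$
\frac{1}{2}(a\xi^2 + b\eta^2) + \frac{a}{\sqrt{\xi^2 + \eta^2}} \, .
$$
Since $a \neq b$, all critical points of this function lie on the axes. Those on the $\xi$-axis are $(\pm 1, 0)$, where the Hessian is the nonsingular matrix $\mbox{diag}(3a, b-a)$. This proves the last assertion of the lemma and the first two limits in~(\ref{eq:data}). In the original scale, $p_\pm$ satisfies
$$
\xi = \pm d + O(d^2), \qquad \eta = O(d^2), \qquad \epsilon/r^3 = a + O(d).
$$

\medskip
\noindent {\bf (iii) The two angles.}
The equation $\Phi_\eta = 0$ at $p_\pm$ reads
$$
b\eta + \frac{1}{2}\gamma\xi^2 - a\eta \; = \; O(d^3).
$$
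Hence $\eta/\xi = -\kappa\xi + O(d^2)$, which is~(\ref{eq:chord}).

Rotate through this small angle to coordinates $(u,v)$ in which $p_\pm$ lies on the $u$-axis. A radial function has no mixed second derivative there. Thus, at $p_\pm$,
$$
\Phi_{uv} \; = \; W_{uv} \; = \; \gamma\xi + (b-a)(-\kappa\xi) + O(d^2) \; = \; \frac{1}{2}\gamma\xi + O(d^2).
$$
The diagonal entries of the Hessian are $3a + O(d)$ and $b - a + O(d)$. Its principal axes are therefore obtained from $(u,v)$ by a further rotation through
$$
\phi \; = \; \frac{\gamma\xi/2}{3a - (b-a)} + O(d^2) \; = \; -\tau\xi + O(d^2).
$$
This is~(\ref{eq:axis}).

\medskip
\noindent {\bf (iv) The third derivative.}
The function $W$ contributes $\gamma + O(d)$ to $\gamma_\pm$. On the $u$-axis, the function $G = \epsilon/r$ satisfies
$$
G_{uuu} = -\frac{6\epsilon}{r^3 u}, \qquad G_{uvv} = \frac{3\epsilon}{r^3 u}, \qquad G_{uuv} = G_{vvv} = 0.
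$$
After the rotation through $\phi$, its contribution to $\gamma_\pm$ is
$$
\phi\,(2G_{uvv} - G_{uuu}) + O(d) \; = \; -12a\tau + O(d).
$$
Since $\gamma - 12a\tau = \gamma(b - 10a)/(b - 4a)$, the proof is complete.
\enpf

\subsection{The two types of mass ratio}

In view of~(\ref{eq:data}), we define $a_j = 3^j a_0$ and $b_j = \rho_j a_j$, where
\begin{equation}
\rho_{j+1} \; = \; \frac{\rho_j - 1}{3}, \qquad \gamma_{j+1} \; = \; \gamma_j \, \frac{\rho_j - 10}{\rho_j - 4} \, .
\label{eq:recursion}
\end{equation}
Explicitly, $\rho_j + 1/2 = 3^{-j}(\rho_0 + 1/2)$.

\begin{define}
The ratio $\mu$ is {\em resonant} if $\rho_0 = 7/2$ or if $\rho_j \in \{4, 10\}$ for some $j \geq 0$. For nonresonant $\mu$, let $D$ be the first index with $\rho_D < 4$. The {\em type} of $\mu$ is given by
$$
\begin{array}{lcc}
 & D = 0 & D \geq 1 \\[0.05in]
\mbox{type I} \quad & \quad 7/2 < \rho_0 < 4 \quad & \quad 3 < \rho_D < 4 \\[0.05in]
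\mbox{type II} \quad & \quad 3 \leq \rho_0 < 7/2 \quad & \quad 1 < \rho_D < 3.
\end{array}
$$
\end{define}

The resonant ratios form a sequence tending to zero. For any other ratio, $\rho_j \notin \{0, 1, 4\}$ and $\gamma_j \neq 0$ for all~$j$. Let $\kappa_j$ and $\tau_j$ be the values of $\kappa$ and $\tau$ computed from $(a_j, b_j, \gamma_j)$.

\begin{lemma}
Let $\mu$ be nonresonant. Then $\kappa_j > 0$ and $\tau_j > 0$ for $j < D$. For type~I we have $\kappa_D > 0 > \tau_D$. For type~II we have $\kappa_D < 0 < \tau_D$, and $\kappa_j, \tau_j > 0$ for all $j > D$.
\label{Lemma:Signs}
\end{lemma}

\pf
The signs of $\kappa_j$ and $\tau_j$ are those of $\gamma_j(\rho_j - 1)$ and $\gamma_j(\rho_j - 4)$. Suppose first that $D \geq 1$. Then $\gamma_0 > 0$ by Lemma~\ref{Lemma:Gamma}. For $j \leq D-2$ we have $\rho_j > 13$, so~(\ref{eq:recursion}) gives $\gamma_j > 0$ for all $j < D$. This proves the first claim. Moreover, $\gamma_D$ has the sign of $\rho_{D-1} - 10 = 3(\rho_D - 3)$. Thus $\gamma_D$ is positive for type~I and negative for type~II. The same is true for $D = 0$, by Lemma~\ref{Lemma:Gamma}.

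The claims for $j = D$ now follow from $1 < \rho_D < 4$. For $j > D$ we have $\rho_j < 1$, and~(\ref{eq:recursion}) shows that $\gamma_j$ has the sign of~$\gamma_D$. This gives the last claim.
\enpf

\subsection{One candidate for each cyclic order}

Write a cyclic order as $(1, A, 2, B)$, where $A$ and $B$ are words, possibly empty, in the labels $3, \ldots, n$. To each word we attach its {\em Cartesian tree}~\cite{Vuillemin}. The root is the smallest label, that is, the heaviest body. The two subtrees are the trees of the subwords on either side of the root. The root has depth zero. For example, the word $435$ gives a root with two children, while $345$ and $354$ give paths ending at depth two.

Call a configuration {\em exposed} if all of its small bodies lie in $B_4 \cup B_5$, and none of them is interior to a triangle formed by the primaries and another small body. This condition is preserved under limits and under the removal of small bodies. By Lemma~\ref{Lemma:Disks}, weakly convex central configurations are exposed when the small masses are small enough.

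\begin{lemma}
Let $\mu$ be nonresonant. For widely separated masses, the exposed central configurations correspond bijectively to the cyclic orders $(1,A,2,B)$, and all are nondegenerate. The bodies of $A$ are close to $L_5$ and those of $B$ are close to~$L_4$. Within each word, the $x$-coordinates are strictly monotone and the lines joining the bodies are close to horizontal.
\label{Lemma:Candidates}
\end{lemma}

\pf
Recall that the $y$-axis lies strictly between $e_1$ and $e_2$, which are $\pi/3$ apart. Consider two points close to the same triangular point. If the line joining them is close to vertical, the lower one is interior to the triangle formed by the upper one and the primaries. If the line is close to horizontal, neither point lies in the triangle of the other.

Define a {\em site} of an exposed central configuration $q$ to be a critical point $p$ of $\Phi_q$ such that $(q,p)$ is exposed. We prove the lemma for the first $k$ bodies by induction on $k$, together with the following statements.
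\begin{enumerate}
\item[(a)] There is exactly one site for each of the $k$ gaps in the cyclic order. It is close to the corresponding triangular point, and its $x$-coordinate places it in that gap.
\item[(b)] The data $(\theta, a, b, \gamma)$ of a site are close to $(0, a_j, b_j, \gamma_j)$, where $j$ is the depth that the label $k+1$ would have if inserted in that gap.
\item[(c)] All lines joining bodies or sites in the same disk are close to horizontal.
\end{enumerate}
For $k = 2$ the sites are $L_4$ and $L_5$, and the statements hold.

Assume the result for $k$, fix $m_3, \ldots, m_k$, and let $m_{k+1} = \epsilon \to 0$. By Lemma~\ref{Lemma:Limit}, exposed central configurations of $k+1$ bodies can accumulate only at the pairs $(q,p)$ with $q$ exposed and $p$ a site of~$q$. By (b) and nonresonance, Lemma~\ref{Lemma:Add} applies to each pair. It gives exactly one nearby central configuration $q^\epsilon$, which is nondegenerate, and which is exposed by~(c). The pairs correspond to the cyclic orders of $k+1$ labels by~(a).

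It remains to find the sites of $q^\epsilon$. They cannot approach any of the first $k$ bodies, where the gradient of the restricted potential becomes infinite. So they accumulate only at sites of~$q$. Each site other than $p$ is nondegenerate and continues to a single critical point, whose data converge to the old data. Near $p$ we have the points $p_\pm$. Any other critical point near $p$ lies in a nearly vertical direction from the new body, and so is not a site.

The lines joining $p_-$, the new body, and $p_+$ have inclinations tending to that of the $\xi$-axis at~$p$. Every other line in (c) converges to a line covered by the induction hypothesis. This proves (c), and shows that $p_\pm$ and the continued critical points are indeed sites. The points $p_\pm$ occupy the two gaps next to the new body, which proves~(a). A label inserted in either of these gaps becomes a child of $k+1$, while the depths attached to the other gaps do not change. Hence (b) follows from (\ref{eq:axis}) and~(\ref{eq:data}).
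\enpf

\subsection{Which candidates are convex}

We can now prove the main theorem.

\begin{theorem}
Let $n \geq 3$, let $\mu$ be nonresonant, and let $m_3, \ldots, m_n$ be widely separated. Each cyclic order is realized by at most one convex central configuration, and this configuration is nondegenerate.
\begin{enumerate}
\item[{\rm (I)}] If $\mu$ has type~I, an order is realized if and only if neither of its trees has a vertex of depth~$D+2$.
\item[{\rm (II)}] If $\mu$ has type~II, an order is realized if and only if no vertex of depth $D$ in either tree has two children.
\end{enumerate}
There are no other weakly convex central configurations. All of these conclusions hold on a neighborhood of the given mass vector in $\mathbb{R}^n$.
\label{Thm:Main}
\end{theorem}

\pf
By Lemmas \ref{Lemma:Disks} and~\ref{Lemma:Candidates}, we only need to examine the exposed central configuration attached to each order. Let $\sigma(i,l)$ denote the inclination of the line through two small bodies $i$ and $l$ in the same disk.

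\medskip
\noindent {\bf (i) A test for convexity.}
For three consecutive bodies $i, l, m$ of one word, listed from left to right, define their {\em turn} to be $\sigma(i,l) - \sigma(l,m)$. Suppose all turns are positive. Then the bodies of each word lie on a strictly concave graph with small slopes, and all other bodies lie well below it. Each small body is therefore a vertex of the hull. So are the primaries, and the configuration is convex with the given cyclic order.

Suppose instead that some turn is negative. Then body $l$ lies strictly below the segment $q_i q_m$. The vertical ray going down from $q_l$ meets the segment $q_1 q_2$ at a point $z$, and $q_l$ is interior to the triangle $q_i q_m z$. The configuration is then not weakly convex.

\medskip
\noindent {\bf (ii) The inclinations.}
Let $k$ be a small body. Let $\theta, \kappa, \tau$, and $d$ be the quantities of Lemma~\ref{Lemma:Add} at the step where body $k$ was added. If $k$ has depth $j$, then $\kappa$ and $\tau$ are close to the nonzero numbers $\kappa_j$ and~$\tau_j$.

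Fix $m_3, \ldots, m_k$ and take the later masses widely separated. Lemma~\ref{Lemma:Add}, applied at each later step, shows that the descendants of $k$ on one side are as close as we like to the corresponding point~$p_\pm$. It also shows that the lines joining two such descendants have inclinations as close as we like to~$\theta_\pm$. The displacement of body $k$ is arbitrarily small as well. In particular, the resulting errors in the angles can be made smaller than any given multiple of~$d$. By (\ref{eq:chord}) and~(\ref{eq:axis}), distinct descendants $i$ and $l$ on the same side of $k$ satisfy
\begin{equation}
\sigma(k,i) = \theta \mp \kappa d + o(d), \qquad \sigma(i,l) = \theta \mp (\kappa + \tau)d + o(d).
\label{eq:incl}
\end{equation}
The upper signs apply on the right, and $o(d)/d$ is close to zero.

\medskip
\noindent {\bf (iii) The turns.}
Take three consecutive bodies of a word and let $k$ be the heaviest. The other two are descendants of~$k$. If $k$ is in the middle, then~(\ref{eq:incl}) shows that the turn is $2\kappa d + o(d)$. Such a triple exists precisely when $k$ has two children. If $k$ is at either end, the turn is $\tau d + o(d)$. Such a triple exists precisely when $k$ has two descendants on the same side, that is, when $k$ has a grandchild.

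Thus no turn vanishes. The configuration is convex if and only if
\begin{itemize}
\item $\kappa_j > 0$ whenever a vertex of depth $j$ has two children, and
\item $\tau_j > 0$ whenever a vertex of depth $j$ has a grandchild.
\end{itemize}
Now apply Lemma~\ref{Lemma:Signs}. For type~II, the only negative quantity is $\kappa_D$, which gives~(II). For type~I, the inequality $\tau_D < 0$ rules out vertices of depth $D+2$. When there are none, the vertices of depth $D+1$ have no children, and both conditions hold. This gives~(I).

\medskip
\noindent {\bf (iv) Nearby masses.}
The convex solutions persist, because they are nondegenerate and convexity is an open condition. Conversely, take weakly convex central configurations for masses converging to the given ones. By Lemma~\ref{Lemma:Limit} with $k = n$, a subsequence converges to a central configuration. The limit is not collinear, by Lemma~\ref{Lemma:Disks}, so it is weakly convex. It is therefore one of the nondegenerate solutions found above, and the subsequence eventually lies on its unique continuation.
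\enpf

\section{Special Cases}

Throughout this section $\mu$ is nonresonant and the small masses are widely separated.

\subsection{Five bodies and the first missing order}

\begin{theorem}
Every cyclic order is realized by a convex central configuration if and only if $n \leq D + 4$. In particular, for each $n \geq 5$ there is a nonempty open set of positive masses for which some cyclic order is not realized.
\label{Thm:Orders}
\end{theorem}

\pf
Either obstruction in Theorem~\ref{Thm:Main} needs a tree with at least $D+3$ vertices, so there is none for $n \leq D+4$. Let $n \geq D+5$. The tree of the word $3, 4, \ldots, n$ has a vertex of depth $D+2$. Exchanging the letters $D+3$ and $D+4$ gives a tree in which the vertex $D+3$ has depth $D$ and two children. Hence some order is missing for either type. For the last statement, choose $\mu$ with $D = 0$.
\enpf

By~(\ref{eq:murho}), we have $D = 0$ when $\mu(1-\mu) > 16/75$. The type is~I if $\mu(1-\mu) < 56/243$, and II if $\mu(1-\mu) > 56/243$. For five bodies, a missing order must have all three small bodies in the same word.

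Primaries in the ratio $2:1$ have $\mu(1-\mu) = 2/9$, so they are of type~I. The eight orders in which body 3 is at an end of a three-letter word are missing. For example, there is no convex central configuration with the order $(1,2,3,4,5)$.

Equal primaries are of type~II. Now the four orders in which body 3 is in the middle of a three-letter word are missing. One of them is $(1,2,4,3,5)$.

\begin{remark}
For $n = 4$, Theorem~\ref{Thm:Orders} gives every order, in agreement with~\cite{Mac}. For $n = 5$ and small $\mu$ it also gives every order, in agreement with~\cite{Xiao}.
\end{remark}

\subsection{Masses with no convex central configuration}

\begin{theorem}
If $\mu$ has type~I, a convex central configuration exists if and only if $n \leq 2^{D+3}$. If $\mu$ has type~II, one exists for every~$n$. In particular, for each $n \geq 9$ there is a nonempty open set of positive masses for which every non-collinear planar central configuration has a body in the interior of its convex hull.
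\label{Thm:None}
\end{theorem}

\pf
A binary tree with no vertex of depth $D+2$ has at most $2^{D+2} - 1$ vertices, and every smaller number is possible. Any pair of binary trees comes from a cyclic order, since we may label parents before their children. For type~I, some order is therefore realized exactly when $n - 2 \leq 2(2^{D+2} - 1)$. For type~II the order $(1, 2, \ldots, n)$ is always realized, because its nonempty tree is a path. The last statement follows by taking $\mu = 1/3$.
\enpf

\subsection{Summary}

For $D \geq 1$, the ratios of type~I are those with
$$
\frac{7}{2} \cdot 3^D \; < \; \rho_0 + \frac{1}{2} \; < \; \frac{9}{2} \cdot 3^D .
$$
Table~\ref{Table:Windows} lists the first few intervals. Since $\rho_0 \sim 4/(3\mu)$ as $\mu \to 0$, on a logarithmic scale they occupy a limiting fraction $\log(9/7)/\log 3 \approx 0.23$ of the small mass ratios. The Earth--Moon ratio $\mu \approx 0.0122$ lies in the fourth interval.

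\renewcommand{\arraystretch}{1.4}
\begin{table}[ht]
\begin{center}
\begin{tabular}{||c|c|c|c||}
\hline
$D$ & {\bf Range of $\rho_0$} & {\bf Range of $\mu$ (rounded)} & {\bf No convex solution for} \\
\hline\hline
0 & $(7/2, 4)$ & $(0.3085, 0.3602)$ & $n \geq 9$ \\ \hline
1 & $(10, 13)$ & $(0.0980, 0.1261)$ & $n \geq 17$ \\ \hline
2 & $(31, 40)$ & $(0.0328, 0.0421)$ & $n \geq 33$ \\ \hline
3 & $(94, 121)$ & $(0.0110, 0.0141)$ & $n \geq 65$ \\
\hline\hline
\end{tabular}
\caption{The first four intervals of mass ratios of type~I.}
\label{Table:Windows}
\end{center}
\end{table}

Theorem~\ref{Thm:Main} also gives exact counts. If $w_k$ is the number of allowed words on $k$ given labels, then the number of convex central configurations is
$$
\sum_{k=0}^{n-2} \binom{n-2}{k} w_k \, w_{n-2-k} \, .
$$
Take $D = 0$. For type~I we have $(w_0, w_1, w_2, w_3) = (1,1,2,2)$ and $w_k = 0$ for $k \geq 4$. For type~II we have $w_0 = w_1 = 1$ and $w_k = 2(k-1)!$ for $k \geq 2$. The results are shown in Table~\ref{Table:Counts}.

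\begin{table}[ht]
\begin{center}
\begin{tabular}{||l|c|c|c|c|c|c||}
\hline
{\bf Number of bodies} & 4 & 5 & 6 & 7 & 8 & 9 \\
\hline\hline
Cyclic orders & 6 & 24 & 120 & 720 & 5040 & 40320 \\ \hline
Convex solutions, $m_1 = m_2$ & 6 & 20 & 80 & 376 & 2096 & 13632 \\ \hline
Convex solutions, $m_1 = 2m_2$ & 6 & 16 & 40 & 80 & 80 & 0 \\
\hline\hline
\end{tabular}
\caption{The number of convex central configurations when $m_3, \ldots, m_n$ are widely separated.}
\label{Table:Counts}
\end{center}
\end{table}
\renewcommand{\arraystretch}{1.0}

\section{Conclusion and Future Work}

For four bodies and a fixed cyclic order, convex central configurations correspond bijectively to positive mass ratios. We have shown that the existence half of this correspondence fails for every larger number of bodies. From nine bodies on, there are open sets of masses with no convex solution in any order. For two primaries and widely separated small masses, the recursion~(\ref{eq:recursion}) determines exactly which orders occur.

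Our classification does not reach arbitrary masses, and it gives no explicit bound on the separation required. We also have not determined whether nine is the smallest number of bodies for which all convex solutions can disappear. In particular, it remains to decide whether every five positive masses admit a convex central configuration in at least one order. In our five-body examples the two heaviest bodies are adjacent in every missing order, so the orders that separate them are the natural place to look.

\end{document}
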